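\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[lined,algoruled,noend,linesnumbered]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\List}{\mathtt{list}}
\newcommand{\Over}{\mathtt{overflow}}
\newcommand{\compactpara}[1]{\smallskip\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Contractions of Dynamic Graphs -- without Dynamic Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vertices of a simple graph can be merged into few groups without losing any non-trivial minimum cut (NMC). The result is called an NMC sparsifier. Henzinger, Kosinas, M\"unk, and R\"acke showed how to report one with $O(n/\delta)$ vertices and $O(n)$ edges for a fully dynamic graph with $n$ vertices and minimum degree $\delta$. Their theorem has three cases, which rest on a static sparsification theorem and three different dynamic forest algorithms.

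We give a short proof of all three cases at once. A single data structure has polylogarithmic worst-case update time and near-linear worst-case query time, and is correct with high probability against an adaptive adversary. Its core is a stack of $O(\log\log n)$ random contractions that lists the edges crossing any given vertex partition. The only tools we use without proof are balanced search trees, Markov's inequality, and the Chernoff bound.
\end{abstract}

\section{Introduction}

Many minimum cut algorithms begin by shrinking their input. Consider a simple graph with $n$ vertices, $m$ edges, and minimum degree $\delta$, and call a cut \emph{non-trivial} if each side has at least two vertices. Kawarabayashi and Thorup~\cite{KT19} discovered that all non-trivial minimum cuts survive in a small contraction of the graph, an \emph{NMC sparsifier}. It is now known that $O(n/\delta)$ vertices and $O(n)$ edges suffice~\cite{GNT20,LST21}.

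In a dynamic graph one would like to obtain such a sparsifier without reading all $m$ edges. The main theorem of Henzinger, Kosinas, M\"unk, and R\"acke~\cite[Theorem~1]{HKMR25} achieves this, with high probability (w.h.p.), under any one of the following guarantees on update and query time:
\begin{enumerate}
\item worst-case $n^{o(1)}$ and $n^{1+o(1)}$, against an adaptive adversary;
\item amortized $\tilde O(1)$ and $\tilde O(n)$, against an adaptive adversary;
\item worst-case $\tilde O(1)$ and $\tilde O(n)$, against an oblivious adversary.
\end{enumerate}
Here $\tilde O$ suppresses polylogarithmic factors.

\subsection{Our Results}

We give an elementary proof of the following statement, which implies all three cases.

\begin{theorem}\label{thm:main}
Let $G$ be a fully dynamic simple graph, and let $n$ and $\delta$ be its current number of vertices and minimum degree. There is a data structure with worst-case update time $O(\log^6 n)$ that, when queried while $\delta>0$, returns a multigraph with $O(n/\delta)$ vertices and $O(n)$ edges in worst-case time $O(n\log^5 n)$. W.h.p.\ this multigraph is an NMC sparsifier of $G$, even against an adaptive adversary.
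\end{theorem}

The proof in~\cite{HKMR25} takes the static theorem of Ghaffari, Nowicki, and Thorup~\cite{GNT20} as given and simulates its algorithm, including the forest decompositions of~\cite{NI92}. The simulation needs a spanning forest structure and a cutset structure. These are reduced to dynamic minimum spanning forest by means of link-cut trees and Euler-tour trees, and the three cases then invoke~\cite{CGLNPS20}, \cite{HLT01}, and~\cite{KKM13}, respectively.

Our proof uses no forests and none of these results as a black box. A query samples a few random partitions, lists the edges that cross each of them, and takes a vote. The new ingredient is Lemma~\ref{lem:levels}: to list crossing edges, it is enough to let each vertex point to its neighbor of least random priority, and to iterate this $O(\log\log n)$ times. A listing query has only one correct answer, so adaptivity does not help the adversary.

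\subsection{Related Work}

Goranci et al.~\cite{GHNSTW23} maintain NMC sparsifiers in order to compute edge connectivity dynamically. Kenneth-Mordoch and Krauthgamer~\cite{KK25} give simpler algorithms for edge connectivity by maintaining the star contraction of~\cite{AEGLMN22}. Drawing a new sparsifier at every query is the idea of~\cite{HKMR25}. Recently, Meierhans, Probst Gutenberg, and Yeh~\cite{MPY26} obtained polylogarithmic worst-case time for dynamic minimum spanning forest against an adaptive adversary. Substituting their algorithm into~\cite{HKMR25} also yields Theorem~\ref{thm:main}, up to logarithmic factors. Our contribution is therefore the proof rather than the bounds.

Contracting a few random edges per vertex, the estimate in Lemma~\ref{lem:survive}, and voting are due to Ghaffari et al.~\cite{GNT20}. They anticipated that their algorithm would become simpler if such a contraction left only $O(n)$ edges. This bound was conjectured by Holm et al.~\cite{HKTZZ19} and recently proved by Chen and Chen~\cite{CC26}. Lemma~\ref{lem:four} is their result for four choices, and we prove it in full. Its first two steps are theirs. In the third we replace their switching argument by sequential exposure, in the manner of Karger, Klein, and Tarjan~\cite{KKT95}.

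Our levels borrow from spanner constructions: joining a sampled neighbor~\cite{BS07}, choosing it by a random order so that it rarely changes~\cite{BKS12}, doubly exponential sampling rates~\cite{TZ06}, and iterated contraction, both static~\cite{Pettie10} and dynamic~\cite{GK25}. We are not aware of an earlier use of such levels to list crossing edges. We obtain worst-case bounds by the method of Bernstein, Forster, and Henzinger~\cite{BFH19}. That unique answers protect against adaptivity is folklore; see, e.g., \cite{GHNSTW23}.

\section{Preliminaries}

Throughout, $G=(V,E)$ is simple and undirected, $d(v)$ is the degree of $v$ in $G$, and logarithms are binary. A \emph{cut} is a partition of $V$ into two nonempty sides. Its value is the number of edges between them.

\compactpara{Contractions of graphs.}
Given a partition $P$ of $V$, a pair of vertices is \emph{crossing} if it meets two parts. We write $\partial P$ for the set of crossing edges of $G$. The multigraph $G/P$ has one vertex per part and the edge set $\partial P$, so each of its cuts is a cut of $G$ with the same edges. It is an \emph{NMC sparsifier} if every non-trivial minimum cut of $G$ arises in this way, that is, if no such cut splits a part.

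\compactpara{Random 4-out partitions.}
Suppose that $\delta>0$. Let every vertex pick four neighbors uniformly and independently, with repetition. Let $H_k$ be the graph on $V$ that joins each vertex to its first $k$ picks. The components of $H_4$ form a \emph{random 4-out partition}.

\compactpara{Dynamic graphs.}
The graph starts empty, and an update inserts or deletes an edge or an isolated vertex. An \emph{adaptive} adversary chooses each operation knowing all earlier outputs, but not the private random bits of the algorithm.

\compactpara{Probabilistic guarantees.}
W.h.p.\ means with probability $1-O(n^{-c})$ for any desired constant $c$. As in~\cite{HKMR25}, drawing a random integer from a given word-sized range takes constant time. We use the Chernoff bound in this form: a sum of independent indicators with mean at least $2r$ is less than $r$ with probability at most $e^{-r/4}$.

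\section{Outline of Our Approach}

\subsection{Updates: A Data Structure for Crossing Edges}

We keep $G$ in balanced search trees, ordered by vertex name and augmented with subtree sizes. A uniformly random neighbor of a vertex can then be found in $O(\log n)$ time. Each update is also passed to a \emph{listing structure}, which supports one kind of query.
\begin{itemize}
\item $\List(P,b)$. Given a partition $P$ of $V$ and an integer $b\ge n$, return $\partial P$ in sorted order if $|\partial P|\le b$, and return $\Over$ otherwise.
\end{itemize}

To see why this can be done in $\tilde O(b)$ time, let every vertex point to a random neighbor. A vertex with $d$ edges, $a$ of them crossing, points out of its own part with probability $a/d$. In that event we scan all $d$ of its edges, at an expected cost of only $a$. Every other vertex can be replaced by the neighbor it points to, since this does not change which of its edges are crossing. If the pointers follow common random priorities, most edges are redirected to a few vertices, and we can recurse on a smaller graph.

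\subsection{Queries: Sampling, Listing, and Voting}

A random 4-out partition has few crossing edges, and it respects any fixed non-trivial minimum cut with constant probability. Algorithm~\ref{alg:query} samples $O(\log n)$ such partitions and merges vertices that they rarely separate. We have not optimized the constants.

\begin{algorithm}[ht]
\caption{\textsf{Construction of an NMC sparsifier}}\label{alg:query}
\DontPrintSemicolon
let $\varepsilon\leftarrow2^{-17}$, \ $b\leftarrow2n/\varepsilon$, \ $r\leftarrow\lceil4(c+2)\ln n\rceil$, \ $q\leftarrow2r/\varepsilon$\;
\For{$t\leftarrow1$ \KwTo $q$}{
  sample a new random 4-out partition $P_t$ and call $\List(P_t,b)$\;
  \If{the answer is not $\Over$}{
    accept $P_t$ and give one vote to each listed edge\;
  }
}
let $Q$ group together the vertices that share a part in every accepted partition\label{line:group}\;
\ForEach{listed edge $uv$ with fewer than $r$ votes}{
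  merge the parts of $Q$ that contain $u$ and $v$\label{line:merge}\;
}
\textbf{return} the multigraph formed by the parts of $Q$ and the listed edges between them\;
\end{algorithm}

\section{Analysis}

We first analyze a single random partition and then build the listing structure. The last two subsections combine them into a proof of Theorem~\ref{thm:main}.

\subsection{Random 4-out Partitions}

\begin{lemma}[\cite{GNT20}]\label{lem:survive}
With probability at least $2^{-16}$, a fixed non-trivial minimum cut splits no part of a random 4-out partition.
\end{lemma}

\begin{proof}
Let $f_v$ be the fraction of the edges at $v$ that lie in the cut. Then $f_v\le1/2$, as otherwise moving $v$ to the other side would give a smaller cut. The cut has at most $\delta$ edges, so $\sum_v f_v\le2$. Since $1-x\ge4^{-x}$ on $[0,1/2]$, the probability that no pick crosses the cut is $\prod_v(1-f_v)^4\ge4^{-8}$.
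\end{proof}

\begin{lemma}[\cite{CC26}]\label{lem:four}
A random 4-out partition $P$ satisfies $\E|\partial P|\le2n$.
\end{lemma}

\begin{proof}
Order the vertices by degree, breaking ties in a fixed way. The \emph{leader} of a component is its highest vertex, and components are compared by their leaders. For a graph $H$ on $V$, let $\Phi(H)$ be the sum of $d(v)$ over its leaders $v$.

\compactpara{The first two picks.}
The \emph{depth} of a vertex is its distance from its leader in $H_2$. Let $x_j$ count the pairs $(u,v)$ with $uv\in E$ such that $u$ has depth $j$ and $v$ lies in a lower component of $H_2$ than $u$. We claim that
\begin{equation}\label{eq:switch}
2\,\E x_j\le n+\E x_{j+1}.
\end{equation}
Take an outcome $\omega$ of the first two picks, a pair $(u,v)$ counted by $x_j$, and one of the two picks of $v$, say with target $w$. Redirect this pick to $u$ to obtain an outcome $\omega'$. In $\omega'$ the vertex $u$ keeps its leader and its depth, the edge $uv$ is a bridge, and $v$ has depth $j+1$. The redirected pick is the only pick of $v$ whose target has depth $j$. Hence $(\omega',v,w)$ determines this pick, and with it $u$ and $\omega$.

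Now fix $\omega'$ and count the possible pairs $(v,w)$. If the redirection disconnected $w$ from $v$, then $w$ lies in a lower component than $v$, so $(v,w)$ is counted by $x_{j+1}(\omega')$. Otherwise every path from $w$ to its leader passes through $v$. Then $w$ determines $v$, as the vertex of depth $j+1$ on a shortest such path, so there are at most $n$ pairs of this kind. All outcomes are equally likely, which proves~\eqref{eq:switch}. Since $x_n=0$, downward induction gives $\E x_0\le n$.

\compactpara{The third pick.}
A leader $v$ of $H_3$ is a leader of $H_2$ whose third pick lies in its own or a lower component of $H_2$. Given $H_2$, if a leader $v$ has $a_v$ such neighbors, its expected contribution to $\Phi(H_3)$ is at most $d(v)\cdot a_v/d(v)=a_v$. The graph is simple, so $\sum_v a_v\le n+x_0$. Thus $\E\Phi(H_3)\le2n$.

\compactpara{The fourth pick.}
Add the fourth picks to $H_3$ one at a time. Just before the turn of $v$, let $y_v$ be the number of its neighbors that are higher than $v$ and lie outside its current component. With probability $y_v/d(v)$ it picks one of them. This merges two components whose leaders both have degree at least $d(v)$, so $\Phi$ drops by at least $d(v)$. As $\Phi$ never increases and stays nonnegative, $\E\sum_v y_v\le\E\Phi(H_3)\le2n$. Every edge of $\partial P$ is counted in $y_v$ at its lower endpoint $v$.
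\end{proof}

\subsection{Listing the Crossing Edges}

In this subsection we assume a known bound $T\ge4$ on the number of operations, so that $n\le T$. Let $h=\lceil\log\log T\rceil$ and $p_i=2^{-2^i}$. We define simple graphs $G_0,\dots,G_h$, called \emph{levels}, on vertex sets $V=V_0\supseteq\dots\supseteq V_h$. Let $G_0=G$. On each level, every vertex has an independent uniform \emph{priority} in $[0,1]$, drawn when the vertex is inserted.\footnote{Only the first $O(\log T)$ bits need to be drawn, with ties broken by name. These bits decide all comparisons, except with probability $T^{-c}$.} For $i<h$:
\begin{itemize}
\item $V_{i+1}$ consists of the vertices of $V_i$ whose level-$i$ priority is at most $p_i$.
\item The \emph{parent} of $v\in V_i$ is its neighbor in $G_i$ of least level-$i$ priority, provided that this neighbor exists and belongs to $V_{i+1}$. Otherwise $v$ has no parent.
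\item If both ends of an edge of $G_i$ have parents, and these differ, then the pair of parents is the \emph{image} of the edge. The edges of $G_{i+1}$ are the distinct images.
\end{itemize}
On level $h$ no vertex has a parent. We store the neighbors of each vertex of $G_i$ ordered by priority, the image of each edge, and the set of preimages of each edge, all in balanced search trees.

\begin{lemma}\label{lem:levels}
Fix a sequence of updates and a partition $P$ of the resulting vertex set, both independently of the priorities. Each update takes expected time $O(\log^4T)$. The set $\partial P$ can be computed, without error and without changing the levels, in expected time $O((n+|\partial P|)\log^3T)$.
\end{lemma}

\begin{proof}
We have $\E|V_i|=np_0\cdots p_{i-1}=2np_i$. Condition on the priorities of levels $0,\dots,i-1$. This fixes $G_i$ and the whole sequence of its updates. For a vertex $v$ of degree $d\ge1$ in $G_i$ and any neighbor $u$,
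\begin{equation}\label{eq:parent}
\Pr[u\text{ is the parent of }v]\le\frac1d,
\qquad
\Pr[v\text{ has no parent}]\le\frac1{p_id}.
\end{equation}
The first bound holds by symmetry. The second holds for $i<h$ because $(1-p_i)^d\le1/(p_id)$, and for $i=h$ because $p_hd\le d/T\le1$.

\compactpara{Updates.}
An isolated vertex of $G$ is isolated on all its levels, so it is simply added or removed. When an edge $uv$ is inserted into or deleted from $G_i$, we revise its image and the images of all edges at an endpoint whose parent has changed. The parent of $v$ changes only if $u$ is its parent in the version of $G_i$ that contains $uv$. If $v$ has degree $d$ in that version, this has probability at most $1/d$ and affects $d$ edges. The same holds for $u$, so we revise at most three images in expectation.

Each revision takes $O(\log T)$ time. It may empty one preimage set and create another, so it causes at most two updates of $G_{i+1}$. An update of $G$ therefore causes at most $6^i$ updates of $G_i$ in expectation. Its expected time is $O(6^h\log T)=O(\log^4T)$.

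\compactpara{Queries.}
Let $X_i$ be the set of edges of $G_i$ that cross $P$. Thus $X_0=\partial P$, and we put $X_{h+1}=\emptyset$. Call $v\in V_i$ \emph{stray} if it has no parent or its parent lies in another part of $P$. Let $Y_i$ be the set of edges of $G_i$ with a stray endpoint. An edge outside $Y_i$ is crossing if and only if it has an image and that image is crossing. Hence
\begin{equation}\label{eq:scan}
X_i\cup Y_i=Y_i\cup\{\text{preimages of edges of }X_{i+1}\}.
\end{equation}
We compute $X_h,\dots,X_0$ in this order. On level $i$ we find the stray vertices and test every edge on the right side of~\eqref{eq:scan}, in time $O((n+|X_i|+|Y_i|)\log T)$.

By~\eqref{eq:parent}, a vertex with $d\ge1$ edges in $G_i$, $a$ of them in $X_i$, is stray with probability at most $a/d+1/(p_id)$. Multiplying by $d$ and summing over the vertices gives
\[
\E|Y_i|\le2\,\E|X_i|+\E|V_i|/p_i=2\,\E|X_i|+2n.
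\]
Every edge of $X_{i+1}$ has a preimage, so~\eqref{eq:scan} also gives $|X_{i+1}|\le|X_i|+|Y_i|$. Therefore
\[
n+\E|X_{i+1}|\le n+\E|X_i|+\E|Y_i|\le3\,(n+\E|X_i|).
\]
The total expected time is $O(3^h(n+|\partial P|)\log T)$, and $3^h=O(\log^2T)$.
\end{proof}

Independent copies turn these expectations into worst-case bounds, as in~\cite{BFH19}.

\begin{proposition}\label{prop:list}
There is a listing structure for $T$ operations with worst-case time $O(\log^6T)$ per update and $O(b\log^4T)$ per call to $\List(P,b)$. Its only possible error is an unjustified $\Over$. With probability $1-O(T^{-c})$ it makes no error at all, even if the operations depend on its earlier answers.
\end{proposition}

\begin{proof}
Keep $\lceil(c+1)\log T\rceil$ independent copies of the levels. Let $\mu=O(\log^4T)$ bound the expected update time, and let $B=8\mu(\lceil\log T\rceil+1)$. Each copy queues the updates and, whenever one arrives, works on its queue for $B$ steps. To answer $\List(P,b)$, run the query of Lemma~\ref{lem:levels} on each copy that has no unfinished work. Stop each run after four times the expected time bound for $|\partial P|=b$. If some run finishes and finds at most $b$ edges, return them in sorted order. Otherwise return $\Over$. The time bounds follow, and an error requires that $|\partial P|\le b$ and no run finishes.

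Suppose first that the operations are fixed in advance. If a copy has unfinished work at a given query, then for some $s\ge1$ the last $s$ updates cost it more than $Bs$ steps: take the updates since it last caught up. Round $s$ up to a power of two. For some $j\in\{0,\dots,\lceil\log T\rceil\}$, the last $2^j$ updates (or all, if there are fewer) then cost more than $B2^{j-1}$ steps. By Markov's inequality this has probability at most $2\mu/B$ for each $j$, and at most $1/4$ in total. If $|\partial P|\le b$, the query exceeds its time limit with probability at most $1/4$ as well. So each copy fails with probability at most $1/2$, and all fail with probability at most $T^{-c-1}$. A union bound covers all queries.

Now let the operations be adaptive. Fix all random bits other than the priorities, and consider the run in which every call to $\List$ receives its unique correct answer. The operations of this run do not depend on the priorities. By the previous paragraph, the structure answers all of them correctly with probability $1-O(T^{-c})$. When it does, the real run coincides with this one, by induction on the operations. (If running times are observable, pad each operation to its time bound.)
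\end{proof}

\subsection{Constructing an NMC Sparsifier}

\begin{proposition}\label{prop:vote}
Let $\delta>0$. Algorithm~\ref{alg:query} returns $G/Q$, which has $O(n/\delta)$ vertices and $O(n)$ edges. It takes $O(n\log^2n)$ time apart from its calls to $\List$. The probability that these calls are answered correctly and yet $G/Q$ is not an NMC sparsifier is at most $n^{-c}$.
\end{proposition}

\begin{proof}
The ends of an edge with no vote are grouped in Line~\ref{line:group}. The ends of any other edge with fewer than $r$ votes are merged in Line~\ref{line:merge}. So every edge of $\partial Q$ is listed and has at least $r$ votes. Hence the output is $G/Q$, and $|\partial Q|\le qb/r=O(n)$. Since $G$ is simple, the degree of a vertex in a part $S$ is at most $|S|$ plus the number of edges leaving $S$. Summing over one vertex per part gives $\delta|Q|\le n+2|\partial Q|=O(n)$.

For the running time, sampling takes $O(qn\log n)$ steps. Line~\ref{line:group} sorts the vertices by their vectors of at most $q$ part labels, votes are counted by sorting the listed edges, and the merges are one connected components computation. All of this takes $O(n\log^2n)$ time.

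Let $u,v$ be two vertices that some non-trivial minimum cut separates. By Lemma~\ref{lem:survive}, $P_t$ separates them with probability at least $2\varepsilon$. By Lemma~\ref{lem:four} and Markov's inequality, $|\partial P_t|>b$ has probability at most $\varepsilon$. So in expectation at least $\varepsilon q=2r$ of the independent partitions separate $u$ from $v$ and have at most $b$ crossing edges. By the Chernoff bound and a union bound, except with probability $n^2e^{-r/4}\le n^{-c}$, there are at least $r$ such partitions for every such pair. If $\List$ answers correctly, they are all accepted. Then no such pair is grouped in Line~\ref{line:group} or is an edge used in Line~\ref{line:merge}. Hence no non-trivial minimum cut splits a part of $Q$.
\end{proof}

\subsection{Fully Dynamic Graphs}

It remains to remove the bound $T$, which we do by global rebuilding~\cite{Overmars83}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
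Divide the operations into phases. A phase that starts with $s=n+m$ lasts for $\lfloor s/4\rfloor+1$ operations. While the current listing structure serves the phase, we fill a successor that has new priorities. For this, a cursor moves through the vertices and then the edges of $G$ in sorted order, copying five items per operation. Updates behind the cursor are passed to both structures. At the end of the phase the successor holds $G$ and takes over.

Each structure lives for at most two phases, during which $n+m+1$ changes by at most a constant factor. So $T=\Theta((s+2)^2)$ bounds its number of updates and calls to $\List$. Since $n\le n+m\le n^2$, we have $\log T=\Theta(\log n)$ throughout its life (for $n\ge2$).

By Proposition~\ref{prop:list}, an update takes $O(\log^6n)$ time. A query runs Algorithm~\ref{alg:query}, whose $O(\log n)$ calls to $\List$ take $O(n\log^5n)$ time and are w.h.p.\ all answered correctly. The picks are drawn after the adversary has fixed the current graph, so Proposition~\ref{prop:vote} applies and gives the remaining claims.
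\end{proof}

\end{document}
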